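\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\def\d{\delta}
\def\U{\mathcal U}
\def\C{\mathcal C}
\def\F{\mathcal F}
\def\D{\mathcal D}
\def\Ga{\mathbb G_a}
\def\Gm{\mathbb G_m}
\def\HD{H^1_\Delta}
\def\fa{\mathfrak a}
\def\fg{\mathfrak g}
\def\fh{\mathfrak h}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ad}{Ad}

\title[Finite differential Galois cohomology and PPV extensions]{Fields with finite differential Galois cohomology and parameterized Picard-Vessiot extensions}
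\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the differential fields $K$ of characteristic zero, with finitely many commuting derivations, over which every linear differential algebraic group has finite differential Galois cohomology. They are the fields that are bounded, solve every consistent system of linear differential equations, and carry only finitely many integrable linear systems of each rank up to gauge equivalence. For one derivation $\d$ the second condition can be replaced by $\d K=K$. This gives the differential version of Serre's finiteness theorem asked for by Pillay, and replaces the differential largeness hypothesis of Le\'on S\'anchez and Pillay by a necessary and sufficient condition. The condition that they tentatively proposed turns out to be insufficient. As an application, if the $\partial$-constants $k$ of a $(\partial,\Delta)$-field $K$ form a $\Delta$-field of this kind, existentially closed in $K$, then every equation $\partial Z=AZ$ over $K$ has a parameterized Picard-Vessiot extension in which $k$ remains existentially closed.
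\end{abstract}

\maketitle

\section{Introduction}

We have two goals. The first is to characterize the differential fields $K$ such that Kolchin's constrained (or differential Galois) cohomology set $\HD(K,G)$ is finite for every linear differential algebraic group $G$ over $K$. The second is to show that this finiteness is enough for a strong existence theorem in the parameterized Picard-Vessiot (PPV) theory. All fields have characteristic $0$, and $\Delta$ is a set of $m\geq 1$ commuting derivations.

A field is \emph{bounded} if it has finitely many extensions of each finite degree. By a theorem of Borel and Serre \cite{Serre}, these are exactly the fields over which all linear algebraic groups have finite Galois cohomology. Pillay \cite{Pillay17} described the ordinary differential fields over which all linear differential algebraic groups have \emph{trivial} cohomology, and asked for a differential version of the finiteness theorem. Triviality for several derivations was studied in \cite{CP} and characterized by Minchenko and Ovchinnikov \cite{MO}.

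The closest earlier result on finiteness is due to Le\'on S\'anchez and Pillay \cite[Theorem 4.1]{LP}. They proved it when $m=1$ and $K$ is bounded and \emph{differentially large} in the sense of \cite{LST}; see \cite{LMP} for complements. Over such a field every linear equation already has a fundamental matrix. In \cite[Remark 4.2(ii)]{LP} they suggested that the right hypothesis should be boundedness together with finiteness, for each $n$, of the number of gauge classes of equations $\d Y=AY$ of rank $n$. Later work \cite{MP,Mer} proposed other notions of boundedness, phrased through Picard-Vessiot extensions rather than through finiteness of cohomology.

We prove in Theorem~\ref{main} that, for every $m$, finiteness holds if and only if $K$ satisfies the two conditions just mentioned and solves every consistent linear system. For $m=1$ the additional condition reduces to $\d K=K$ (Theorem~\ref{ordinary}). It cannot be omitted, so the suggestion of \cite{LP} needs exactly this correction. The fields obtained go beyond the earlier examples. For instance, one of them is algebraically closed and has absolute differential Galois group $SL_2$ (Proposition~\ref{examples}). Finally, Theorem~\ref{PPV} proves the PPV existence theorem \cite[Theorem 5.1]{LP} for all these fields and any number of parameters.

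The reduction to finite, additive, toric and semisimple groups follows \cite{Pillay17,MO,LP}. The main new work concerns semisimple groups. When $m>1$ their torsors are governed by linear systems involving only some directions of differentiation, and our finiteness hypothesis says nothing directly about such systems. In the application the difficulty is that rational points of connected groups need not be Kolchin dense. We replace density by a statement about tangent vectors.

\section{Preliminaries}

Let $\Delta=\{\d_1,\dots,\d_m\}$, and let $\U$ be a large saturated differentially closed $\Delta$-field with constants $\C$. Its theory is $\omega$-stable and eliminates quantifiers and imaginaries \cite{McGrail}. Throughout, $K$ is a small $\Delta$-subfield with constants $C$ and algebraic closure $\bar K$. A definable set is defined over $K$ exactly when it is invariant under $\Aut(\U/K)$, and the fixed field of this group is $K$. We identify algebraic groups with their $\U$-points.

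A \emph{linear differential algebraic group} over $K$ is a $K$-definable subgroup $G$ of some $GL_n$. It is Kolchin closed. We write $G^0$ for its identity component and $G^{\rm Zar}$ for its Zariski closure; both are defined over $K$. The set $\HD(K,G)$ consists of the $K$-definable right $G$-torsors up to $K$-definable isomorphism (see \cite[Chapter VII]{Kolchin} and \cite{CP}).

\begin{fact}\label{classical} \
\begin{enumerate}
\item \cite[Chapter VII, Theorem 4]{Kolchin} If $H$ is an algebraic group over $K$, then $\HD(K,H)=H^1(K,H)$.
\item \cite[Chapter III, \S4]{Serre} A field $F$ is bounded if and only if $H^1(F,H)$ is finite for all linear algebraic groups $H$ over $F$. In that case $H(F)$ has finitely many orbits on the $F$-points of any homogeneous space for $H$ over $F$.
\end{enumerate}
\end{fact}

We write $K\Delta$ for the $K$-vector space with basis $\Delta$, and regard its elements as derivations of $\U$.

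\begin{fact}[Cassidy]\label{cassidy} \
\begin{enumerate}
\item \cite{Cassidy72} A $K$-definable subgroup of $\Ga^n$ is the solution set of a homogeneous linear differential system over $K$.
\item \cite[Theorems 15 and 19]{Cassidy89} Let $G$ be a connected, Zariski dense, definable subgroup of a product $H_1\times\dots\times H_r$ of simple adjoint algebraic groups over $\U$. Then $G=\prod_j(G\cap H_j)$. For each $j$ there is an algebraic isomorphism over $\U$ from a split simple adjoint $\mathbb Q$-group $S_j$ to $H_j$ taking $S_j(\F_j)$ onto $G\cap H_j$, where $\F_j$ is the field of constants of a (possibly empty) subset of $\U\Delta$.
\end{enumerate}
\end{fact}

A \emph{$\Delta$-module} of rank $n$ over $K$ is an $n$-dimensional $K$-vector space with commuting additive operators $\nabla_1,\dots,\nabla_m$ satisfying $\nabla_i(cv)=\d_i(c)v+c\nabla_iv$. Isomorphism classes of $\Delta$-modules are the same as gauge classes of integrable systems $\d_iY=A_iY$, $i=1,\dots,m$.

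\begin{definition}\label{def}
We call $K$ \emph{differentially bounded} if it satisfies the following conditions.
\begin{enumerate}
\item[(B)] $K$ is bounded as a field.
\item[(G)] For each $n$ there are finitely many $\Delta$-modules of rank $n$ over $K$, up to isomorphism.
\item[(L)] Every finite system of linear, possibly inhomogeneous, differential equations over $K$ that has a solution in $\U$ has a solution in $K$.
\end{enumerate}
\end{definition}

The tentative notion of \cite{LP} is (B) together with (G). Condition (L), for one unknown, appears in \cite{MO}. Note that (L) does not provide nonzero solutions of homogeneous equations.

\begin{remark}\label{large}
Bounded differentially large fields are differentially bounded. Indeed, by definition, a differentially large $K$ is existentially closed in every $\Delta$-extension in which it is existentially closed as a field. This includes the purely transcendental ones. The differential ideal of a consistent linear system is generated, as an ideal, by polynomials of degree one, so the system has a solution in such an extension. This gives (L). An integrable system has a fundamental matrix with algebraically independent entries, so all $\Delta$-modules over $K$ are trivial.
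\end{remark}

\begin{lemma}\label{permanence}
Each of {\rm (B), (G), (L)} passes to finite extensions and to elementary extensions.
\end{lemma}
\begin{proof}
A given bound on the number of extensions of degree $n$, or of gauge classes of rank $n$, is a first-order condition. By quantifier elimination in $\U$, (L) is first-order too. This deals with elementary extensions.

Let $E/K$ be finite. For (B) the claim is clear. A $\Delta$-module $M$ of rank $n$ over $E$ is also one of rank $n[E:K]$ over $K$. It is a direct summand of $E\otimes_KM$, since the idempotents of $E\otimes_KE$ are constant. By the Krull--Schmidt theorem a module has finitely many direct summands up to isomorphism, so (G) passes to $E$.

For (L), expand the unknowns of a consistent system over $E$ in a basis of $E/K$. This gives a linear system over $K$ whose solutions in any $\Delta$-field $K'\supseteq K$ are the solutions of the original system in $E\otimes_KK'$. The ring $E\otimes_K\U$ is a product of copies of $\U$, and all conjugates of the original system are consistent. So the new system is solvable in $\U$, hence in $K$.
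\end{proof}

Let $G\leq GL_n$ be defined over $K$. A $G$-torsor embeds in the induced $GL_n$-torsor, which is trivial by Fact~\ref{classical}(1). Hence every $G$-torsor is isomorphic to a $K$-definable coset $xG\subseteq GL_n$. An isomorphism between two cosets is a left translation, so
\begin{equation}\label{cosets}
xG\cong yG\text{ over }K\iff yG=gxG\text{ for some }g\in GL_n(K).
\end{equation}
The same holds with $\Ga^n$ in place of $GL_n$. Part (1) of the next lemma is the twisting principle of \cite[Lemma 2.6]{LP} and \cite{LMP}.

\begin{lemma}\label{twist}
Let $G\leq GL_n$, and let $\pi:G\to Q$ be a surjective homomorphism with kernel $N$, all definable over $K$.
\begin{enumerate}
\item Suppose that $\HD(K,Q)$ is finite, and that $\HD(K,N')$ is finite for every $K$-definable conjugate $N'$ of $N$ in $GL_n$. Then $\HD(K,G)$ is finite.
\item The index of $\pi(G(K))$ in $Q(K)$ is at most $|\HD(K,N)|$.
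\item If $G$ has finite index in a $K$-definable group $G'\leq GL_n$ with $\HD(K,G')$ finite, then $\HD(K,G)$ is finite.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Fix a coset $xG$ over $K$. The group $N'=xNx^{-1}$ depends only on the coset, so is defined over $K$. Let $yG$ be another coset over $K$, with an isomorphism of $Q$-torsors $f:xG/N\to yG/N$ over $K$. Choose $y$ so that $f(xN)=yN$. The set of $g\in GL_n$ inducing $f$ by left translation is $Y=yNx^{-1}$. This is a $K$-definable left coset of $N'$, and $Y\cdot xG=yG$. By \eqref{cosets} the class of $Y$ determines that of $yG$. So $\HD(K,G)\to\HD(K,Q)$ has finite fibres.

(2) By \eqref{cosets}, if $q,q'\in Q(K)$ and the $N$-torsors $\pi^{-1}(q)$ and $\pi^{-1}(q')$ are isomorphic, then $q'\in\pi(G(K))q$.

(3) Each coset of $G'$ contains finitely many cosets of $G$. Apply \eqref{cosets}.
\end{proof}

For an algebraic torus $T$ with Lie algebra $\mathfrak t$, let $\ell=(\ell_1,\dots,\ell_m):T\to\mathfrak t^m$ be the logarithmic derivative. It is determined by $d\chi(\ell_i(t))=\d_i(\chi(t))/\chi(t)$ for all characters $\chi$, and is defined over $K$ when $T$ is. Its kernel $T^\sharp$ is Zariski dense in $T$. We call a linear differential algebraic group over $K$ \emph{basic} if it is one of the following:
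\begin{enumerate}
\item[(a)] a finite group;
\item[(b)] a subgroup of some $\Ga^n$;
\item[(c)] $T^\sharp$, for a torus $T$ over $K$;
\item[(d)] a connected Zariski dense subgroup of an adjoint semisimple group over $K$.
\end{enumerate}

\begin{lemma}\label{devissage}
Let $\mathcal P$ be a class of linear differential algebraic groups over $K$ containing the basic ones. Suppose that, in the notation of Lemma~\ref{twist}, $G\in\mathcal P$ whenever $Q$ and all $K$-definable conjugates of $N$ are in $\mathcal P$. Then $\mathcal P$ contains every linear differential algebraic group over $K$.
\end{lemma}
\begin{proof}
At each step below the kernel belongs to a class that is closed under conjugation and has already been treated.

Unipotent groups are in $\mathcal P$ by induction on $\dim G^{\rm Zar}$, using the map from $G^{\rm Zar}$ to its abelianization, which is a vector group over $K$. If $G^0=S^\sharp$ for a torus $S$, then $G\in\mathcal P$ by (a) and (c).

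Suppose that $G$ lies in a torus $T$ over $K$. Then $\ell(G)$ is of type (b). The kernel $G\cap T^\sharp$ is a definable subgroup of $T^\sharp\cong(\C^\times)^{\dim T}$, hence an algebraic subgroup in the constants. Its identity component is therefore $S^\sharp$ for a subtorus $S$, and so $G\in\mathcal P$.

If $G$ is connected and solvable, use the quotient of $G^{\rm Zar}$ by its unipotent radical. The map $G\to G/G^0$ then gives all solvable groups. If $G$ is connected, use the largest adjoint semisimple quotient of $G^{\rm Zar}$: the image of $G$ is of type (d) and the kernel is solvable. Finally, use $G\to G/G^0$ once more.
\end{proof}

Section 3 contains the technical result needed for groups of type (d). The characterization is proved in Section 4, and the application to PPV extensions in Section 5.

\section{Modules along a Lie subspace of derivations}

We begin with a consequence of (G) alone. Call $(a_1,\dots,a_m)$ \emph{closed} if $\d_ia_j=\d_ja_i$ for all $i,j$.

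\begin{lemma}\label{rankone}
Suppose that $K$ satisfies {\rm (G)}.
\begin{enumerate}
\item If $E/K$ is finite, every closed tuple in $E^m$ equals $(\d_iy/y)_i$ for some $y\in E^\times$.
\item $\bar K=K\bar C$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The closed tuples form a $\mathbb Q$-vector space. Its quotient by the logarithmic derivatives classifies the $\Delta$-modules of rank one over $E$, so is finite by Lemma~\ref{permanence}. A finite divisible group is trivial.

(2) Let $E'$ be a finite extension of $K\bar C$, let $a\in E'$ be nonzero, and let $p$ be prime. By (1) there is a nonzero $y\in K(a)$ with $p\,\d_iy/y=\d_ia/a$ for all $i$. Then $a/y^p\in\bar C$, so $a$ is a $p$-th power in $E'$. By Kummer theory no such $E'$ has a cyclic extension of prime degree. Hence $K\bar C$ is algebraically closed.
\end{proof}

For the rest of this section $K$ is differentially bounded, and $P\subseteq K\Delta$ is a $K$-subspace closed under commutators. After renumbering, $P$ has a basis $D_i=\d_i+\sum_{j>r}c_{ij}\d_j$, $i=1,\dots,r$. The $D_i$ commute, since their commutators lie in $P$ and do not involve $\d_1,\dots,\d_r$.

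A \emph{$P$-module} over $K$ is a finite-dimensional $K$-vector space $M$ with additive operators $\nabla_D$, depending $K$-linearly on $D\in P$, such that
\[
\nabla_D(cv)=D(c)v+c\nabla_Dv,\qquad [\nabla_D,\nabla_{D'}]=\nabla_{[D,D']}.
\]
Equivalently, $M$ is a differential module for the commuting derivations $D_1,\dots,D_r$. We use the same term over extensions of $K$, and put $\bar M=\bar K\otimes_KM$. Vectors killed by all $\nabla_D$ are \emph{horizontal}, and $\Hom_P$ denotes morphisms of $P$-modules. A \emph{$P$-Lie algebra} is a $P$-module with a $K$-bilinear Lie bracket for which each $\nabla_D$ is a derivation. It is \emph{semisimple} if the underlying Lie algebra is.

The field $F=K^P$ of $P$-constants contains $C$ and is relatively algebraically closed in $K$. So $\bar K=\bar F\otimes_FK$ by Lemma~\ref{rankone}(2). It follows that $F$ is bounded, and that
\begin{equation}\label{descent}
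\Hom_P(\bar M,\bar M')=\bar F\otimes_F\Hom_P(M,M').
\end{equation}
In particular $\bar M\cong\bar M'$ implies $M\cong M'$. Indeed, the determinant is then a nonzero polynomial on the $F$-vector space $\Hom_P(M,M')$, and $F$ is infinite.

The next lemma is a known form of the Frobenius theorem (compare \cite[Chapter 0]{Kolchin}).

\begin{lemma}\label{frobenius}
For every $P$-module $M$, the module $\U\otimes_KM$ has a horizontal basis.
\end{lemma}
\begin{proof}
Let $\D=K[\Delta]$ be the ring of differential operators, and $\D_P$ the subring generated by $K$ and $P$. Comparing symbols shows that $\D$ is a free right $\D_P$-module on the monomials in $\d_{r+1},\dots,\d_m$. So $W=(M^*)^n$, where $n$ is the rank of $M$, embeds in $\D\otimes_{\D_P}W$. The symmetric algebra of the latter over $K$ is a $\Delta$-domain; embed it in $\U$ over $K$. The resulting $n$ maps $M^*\to\U$ are horizontal vectors of $\U\otimes_K M$. Their coordinates are algebraically independent over $K$, so they form a basis.
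\end{proof}

The $P$-constants of $\bar K$ form the algebraically closed field $\bar F$, so Picard-Vessiot theory applies \cite[Chapter 2 and Appendix D]{vdPS}. A $P$-module $V$ over $\bar K$ has a Galois group $\Gamma_V$ over $\bar F$, and the tensor category generated by $V$ is equivalent to the category of representations of $\Gamma_V$.

\begin{lemma}\label{semisimple}
Every $P$-module $V$ over $\bar K$ is a direct sum of simple modules, and $\Gamma_V$ is connected and semisimple.
\end{lemma}
\begin{proof}
Any finite amount of data is defined over a finite extension $E$ of $K$, which is again differentially bounded. The splittings of a short exact sequence of $P$-modules over $E$ are the solutions of a linear differential system. By Lemma~\ref{frobenius} there is a splitting over $\U$, so by (L) there is one over $E$. This gives the first assertion and shows that $\Gamma_V$ is reductive. It is connected because $\bar K$ is algebraically closed.

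It remains to exclude nontrivial characters, that is, to show that a module $Ee$ of rank one is trivial. Write $\nabla_De=\alpha(D)e$. Consider the linear system saying that $(a_1,\dots,a_m)$ is closed and that $\sum c_ia_i=\alpha(\sum c_i\d_i)$ for $\sum c_i\d_i$ in a basis of $P$. If $y\in\U^\times$ and $y^{-1}e$ is horizontal, then $a_i=\d_iy/y$ is a solution. So there is a solution in $E$. By Lemma~\ref{rankone}(1) it has the form $(\d_iz/z)_i$ with $z\in E^\times$, and $z^{-1}e$ is horizontal.
\end{proof}

The quotient $N=K\Delta/P$ is a $P$-module under $\nabla_D(X+P)=[D,X]+P$. This is the Bott connection from the theory of foliations, and the next proof borrows from that theory the notion of a projectable connection (see \cite{Molino}). The point is that the existence of such a connection is a linear problem, although flatness is not.

\begin{lemma}\label{extend}
Let $\fa$ be a semisimple $P$-Lie algebra with $\Hom_P(\bigwedge^2N,\fa)=0$. Then $\fa$ is, as a $P$-module, the restriction of a $\Delta$-module over $K$.
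\end{lemma}
\begin{proof}
We look for operators $\nabla_X$ on $\fa$, depending $K$-linearly on $X\in K\Delta$ and satisfying the Leibniz rule, such that
\begin{enumerate}
\item[(i)] for $X\in P$ they are the given operators;
\item[(ii)] each $\nabla_X$ is a derivation of the bracket;
\item[(iii)] $[\nabla_D,\nabla_X]=\nabla_{[D,X]}$ for $D\in P$ and $X\in K\Delta$.
\end{enumerate}
It suffices to impose these conditions on bases. Since $\nabla_D$ in (iii) is given, they form a finite linear differential system in the matrices of $\nabla_{\d_1},\dots,\nabla_{\d_m}$.

By Lemma~\ref{frobenius} the horizontal vectors are a form of the Lie algebra $\U\otimes_K\fa$ over the algebraically closed field $\U^P$. So there is a horizontal Chevalley basis. Its structure constants are rational, and letting every $\nabla_X$ kill this basis solves the system in $\U$. By (L) there is a solution in $K$.

Let $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ be its curvature. This is $K$-bilinear and alternating. By (ii) its values are $K$-linear derivations of $\fa$, and these form a $P$-module isomorphic to $\fa$ under $\operatorname{ad}$. By (iii), $R$ factors through $\bigwedge^2N$. Moreover (iii) and the Jacobi identity give
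\[
[\nabla_D,R(X,Y)]=R([D,X],Y)+R(X,[D,Y])\qquad(D\in P).
\]
Thus $R\in\Hom_P(\bigwedge^2N,\fa)=0$, and the operators $\nabla_{\d_i}$ commute.
\end{proof}

\begin{proposition}\label{Pfinite}
For each $n$ there are finitely many $P$-modules of rank $n$ over $K$, up to isomorphism.
\end{proposition}
\begin{proof}
Let $E$ be the compositum of all extensions of $K$ of degree at most $n^2$. By (B) it is finite over $K$.

Let $M$ have rank $n$, and let $\fa(M)\subseteq\End_{\bar K}(\bar M)$ be the submodule corresponding to the subrepresentation $\Lie\Gamma_{\bar M}$. This is the intrinsic Lie algebra of Katz \cite{Katz}. It consists of the endomorphisms that, acting as derivations, preserve all submodules of all finite direct sums of modules $\bar M^{\otimes p}\otimes(\bar M^*)^{\otimes q}$. In particular it is stable under $\Gal(\bar K/K)$.

The simple ideals of $\Lie\Gamma_{\bar M}$ are pairwise nonisomorphic irreducible representations. Hence $\fa(M)=\fa_1\oplus\dots\oplus\fa_t$, where $t\leq n^2$ and the $\fa_i$ are its only simple submodules. Each $\fa_i$ is a simple Lie algebra, as one sees over the Picard-Vessiot extension. The group $\Gal(\bar K/K)$ permutes the $\fa_i$, so each of them descends to a semisimple $P$-Lie algebra over $E$.

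Apply Lemma~\ref{extend} over $E$. Either $\fa_i$ is a simple quotient of $\bigwedge^2\bar N$, or it comes from a $\Delta$-module of rank at most $n^2$ over $E$. Since $E$ satisfies (G), the $\fa_i$ fall into finitely many isomorphism classes of $P$-modules as $M$ varies. Let $W$ be the direct sum of representatives of these classes.

Now let $M_1,\dots,M_s$ be pairwise nonisomorphic of rank $n$, and let $\Gamma$ be the Galois group of $W\oplus\bar M_1\oplus\dots\oplus\bar M_s$. The kernel of the surjection $\Gamma\to\Gamma_W$ acts trivially on each $\Lie\Gamma_{\bar M_j}$. So it maps into the finite centre of each $\Gamma_{\bar M_j}$, and is finite. Therefore $\Lie\Gamma\cong\Lie\Gamma_W$. By \eqref{descent} the $\bar M_j$ are pairwise nonisomorphic. As $\Gamma$ is connected, they give $s$ pairwise nonisomorphic $n$-dimensional representations of the fixed semisimple Lie algebra $\Lie\Gamma_W$. There are only finitely many of these, so $s$ is bounded.
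\end{proof}

We now add the bracket, adapting the rigidity argument of Nijenhuis and Richardson \cite{NR}.

\begin{corollary}\label{Liefinite}
For each $n$ there are finitely many semisimple $P$-Lie algebras of dimension $n$ over $K$, up to isomorphism.
\end{corollary}
\begin{proof}
By Proposition~\ref{Pfinite} we may fix the underlying $P$-module $M$. In the finite-dimensional $F$-vector space $\Hom_P(\bigwedge^2M,M)$, the Jacobi identity and the nondegeneracy of the Killing form define a locally closed $F$-variety $B$. The unit group $A$ of the $F$-algebra $\End_P(M)$ is a linear algebraic group acting on $B$. We must show that $A(F)$ has finitely many orbits on $B(F)$.

By \eqref{descent}, a point $\beta\in B(\bar F)$ makes $\bar M$ a semisimple $P$-Lie algebra. A tangent vector to $B$ at $\beta$ satisfies the linearized Jacobi identity, so it is a horizontal $2$-cocycle with values in the adjoint representation. The coboundary map
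\[
\textstyle d:\End_{\bar K}(\bar M)\longrightarrow\Hom_{\bar K}(\bigwedge^2\bar M,\bar M)
\]
is a morphism of $P$-modules. By Whitehead's lemma its image is the space of all $2$-cocycles, and by Lemma~\ref{semisimple} it has a section over its image. So every horizontal cocycle lies in $d(\End_P(\bar M))$, which is the tangent space to the orbit of $\beta$.

Hence every orbit of $A(\bar F)$ is open in $B$, and there are finitely many of them. An orbit containing an $F$-point is a homogeneous space over the bounded field $F$, and Fact~\ref{classical}(2) finishes the proof.
\end{proof}

\section{Characterizing finiteness of $\HD(K,G)$}

Here is the main theorem.

\begin{theorem}\label{main}
Let $K$ be a field of characteristic $0$ with $m\geq1$ commuting derivations. Then $\HD(K,G)$ is finite for every linear differential algebraic group $G$ over $K$ if and only if $K$ is differentially bounded.
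\end{theorem}
\begin{proof}
Assume that all these sets are finite. Then (B) holds by Fact~\ref{classical}. For a $\Delta$-module structure on $K^n$, the horizontal bases over $\U$ form a $K$-definable coset of $GL_n(\C)$. By \eqref{cosets}, isomorphic cosets come from isomorphic modules. This gives (G).

For (L) we extend an observation made in \cite{MP} for the group $(\C,+)$. Let $\Lambda y=b$ be a consistent linear system over $K$. For $c\in\mathbb Z$ the solutions of $\Lambda y=cb$ form a torsor for $\ker\Lambda$. Two of these, say for $c\neq c'$, are isomorphic. So $\Lambda z=(c'-c)b$ for some $z$ with entries in $K$, and $z/(c'-c)$ is the required solution.

Conversely, let $K$ be differentially bounded. By Lemmas~\ref{twist}(1) and~\ref{devissage} we may assume that $G$ is basic.

\medskip
\noindent{\bf Case (a). $G$ is finite.}

Then $G$ is an algebraic group, and Fact~\ref{classical} applies.

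\medskip
\noindent{\bf Case (b). $G\leq\Ga^n$.}

Write $G=\ker\Lambda$ by Fact~\ref{cassidy}(1). A $K$-definable coset of $G$ in $\Ga^n$ is given by a system $\Lambda y=b$ over $K$, so it has a $K$-point by (L). Thus $\HD(K,G)$ is trivial.

\medskip
\noindent{\bf Case (c). $G=T^\sharp$.}

We first show that a $K$-definable coset of $T^\sharp$ in $T$ has a $K$-point. Such a coset is $\ell^{-1}(a)$ for some $a\in\mathfrak t(K)^m$. Let $E/K$ be a finite Galois extension splitting $T$. With respect to a basis of characters, $a$ consists of closed tuples from $E^m$. By Lemma~\ref{rankone}(1) there is $t\in T(E)$ with $\ell(t)=a/[E:K]$. The product of the $\sigma(t)$ over $\sigma\in\Gal(E/K)$ is the required point.

Now let $xT^\sharp,yT^\sharp\subseteq GL_n$ be cosets over $K$ with the same image in $\HD(K,T)$. By \eqref{cosets} we may assume $xT=yT$. As $T$ is commutative, $(xT^\sharp)^{-1}(yT^\sharp)$ is a $K$-definable coset of $T^\sharp$ in $T$. Right multiplication by one of its $K$-points is an isomorphism $xT^\sharp\to yT^\sharp$. So $\HD(K,T^\sharp)$ embeds in $H^1(K,T)$, which is finite.

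\medskip
\noindent{\bf Case (d). $G$ is connected and Zariski dense in an adjoint semisimple group $H$.}

Let $H_1,\dots,H_r$ be the simple factors of $H$ over $\bar K$. They are permuted by $\Aut(\U/K)$. Let $J$ be a set of representatives for the orbits, and $E_j$ the field of definition of $H_j$ over $K$. By Fact~\ref{cassidy}(2), $G=\prod G_j$, where $G_j=G\cap H_j$ is defined over $E_j$.

A $G$-torsor $X$ over $K$ is the product of the $G_j$-torsors $X_j=X/\prod_{i\neq j}G_i$. Suppose that $Y$ is another $G$-torsor, with isomorphisms $f_j:X_j\to Y_j$ over $E_j$ for $j\in J$. For $\sigma\in\Aut(\U/K)$ put $f_{\sigma j}=\sigma f_j\sigma^{-1}$. This is well defined, and the product of all the $f_i$ is an invariant isomorphism $X\to Y$. So $\HD(K,G)$ embeds in $\prod_{j\in J}\HD(E_j,G_j)$. By Lemma~\ref{permanence} we may therefore assume that $H$ is simple over $\bar K$.

Let $\phi:S\to H$ and $\F$ be as in Fact~\ref{cassidy}(2), so that $G=\phi(S(\F))$. Let $\fh$ and $\mathfrak s$ be the Lie algebras of $H$ and $S$, and put $\fg=d\phi(\mathfrak s(\F))$. This is an $\F$-form of $\fh(\U)$. As $S$ is adjoint,
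\[
G=\{h\in H:\Ad(h)\fg=\fg\}.
\]
Since $\mathfrak s(\F)$ is spanned by nilpotent elements, $\fg$ is the additive group generated by the logarithms of the unipotent elements of $G$. Hence $\fg$ is invariant under $\Aut(\U/K)$. So are $\F=\{c:c\fg\subseteq\fg\}$ and the annihilator of $\F$ in $\U\Delta$. This annihilator is therefore spanned by a subspace $P\subseteq K\Delta$ closed under commutators, and $\F=\U^P$.

For $D\in P$ let $\nabla_D=D\otimes1$ on $\fh(\U)=\U\otimes_\F\fg$. These operators commute with $\Aut(\U/K)$, so they make $\fh(K)$ a semisimple $P$-Lie algebra. Let $G'\leq GL(\fh)$ be the group of maps that preserve the bracket and commute with all $\nabla_D$. Identify $H$, through $\Ad$, with the identity component of the automorphism group of $\fh$. Then $G=G'\cap H$ has finite index in $G'$.

Given a coset $xG'\subseteq GL(\fh)$ over $K$, transport the bracket and the $\nabla_D$ along $x$. The result depends only on the coset. It is thus defined over $K$, and is a semisimple $P$-Lie algebra structure on the vector space $\fh(K)$. If $g\in GL(\fh)(K)$ is an isomorphism between the structures attached to $xG'$ and $yG'$, then $y^{-1}gx\in G'$, so $gxG'=yG'$. By Corollary~\ref{Liefinite}, $\HD(K,G')$ is finite. By Lemma~\ref{twist}(3), so is $\HD(K,G)$.
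\end{proof}

For one derivation, condition (G) already implies most of (L).

\begin{theorem}\label{ordinary}
For an ordinary differential field $(K,\d)$ the following are equivalent.
\begin{enumerate}
\item $H^1_\d(K,G)$ is finite for every linear differential algebraic group $G$ over $K$.
\item $K$ is bounded, $\d K=K$, and for each $n$ there are finitely many gauge classes of equations $\d Y=AY$ of rank $n$ over $K$.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly (L) implies $\d K=K$. So by Theorem~\ref{main} we need only deduce (L) from (2). The ring $K[\d]$ is left and right Euclidean, so any linear system can be brought to diagonal form by invertible operations. Passing to companion matrices, it suffices to show that $\nabla$ is surjective on every differential module $V$. By induction on length we may take $V$ simple. If $V$ has rank one, it is trivial by Lemma~\ref{rankone}(1), and we use $\d K=K$.

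So let $V$ be simple of rank at least $2$, and suppose that $v\in V\setminus\nabla V$. We will contradict (G). Recall that duals and tensor products of semisimple differential modules are semisimple. (Semisimplicity can be tested over $K\bar C$, where it means that the Galois group is reductive.)

\medskip
\noindent\emph{Claim.} Let $A,B$ be semisimple modules and $\varphi:A\otimes V\to B$ a morphism. Suppose there is a $K$-linear map $h:A\to B$ with $\varphi(a\otimes v)=\nabla h(a)-h(\nabla a)$ for all $a$. Then $\varphi=0$.

\smallskip
Indeed, $\varphi$ corresponds to a morphism $\psi:V\to\Hom_K(A,B)$ with $\psi(v)=\nabla(h)$. If $\psi\neq0$, then it is injective and its target is semisimple, so it has a left inverse $\rho$. This gives $v=\nabla\rho(h)$, a contradiction.

\medskip
For a submodule $W\subseteq V^{\otimes3}$ put
\[
A_0=K,\quad A_1=V,\quad A_2=V^{\otimes2},\quad A_3=V^{\otimes3}/W,\quad A_4=0,
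\]
and let $\mu_i:A_i\otimes V\to A_{i+1}$ be the natural surjections. Let $M_W$ be $\bigoplus A_i$ with the new operator
\[
\nabla'a=\nabla a+\mu_i(a\otimes v)\qquad(a\in A_i).
\]
The subspaces $F_i=\bigoplus_{j\geq i}A_j$ are submodules, with semisimple quotients $F_i/F_{i+1}=A_i$.

We show by descending induction that every morphism $g$ from $F_i$ to a semisimple module kills $F_{i+1}$. This is clear for $i=3$. For $i<3$ the map $g$ kills $F_{i+2}$ by induction, so its restriction to $A_{i+1}$ is a morphism for $\nabla$. For $a\in A_i$ we have $g\mu_i(a\otimes v)=\nabla g(a)-g(\nabla a)$. The Claim gives $g\mu_i=0$, as required. Hence $F_{i+1}$ is the radical of $F_i$.

It follows that any isomorphism $f:M_W\to M_{W'}$ respects the filtrations. Write $A'_i,\mu'_i$ for the data attached to $W'$. The diagonal components $f_i:A_i\to A_i'$ of $f$ are isomorphisms of modules. Let $h_i:A_i\to A'_{i+1}$ be the next components. Comparing the $A'_{i+1}$-components of $f(\nabla'a)$ and $\nabla'f(a)$ gives
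\[
f_{i+1}\mu_i(a\otimes v)-\mu_i'(f_i(a)\otimes v)=\nabla h_i(a)-h_i(\nabla a).
\]
By the Claim, $f_{i+1}\mu_i=\mu'_i(f_i\otimes1)$. Now $f_0$ is multiplication by some $c\in C^\times$, hence so are $f_1$ and $f_2$, and $f_3\mu_2=c\mu_2'$. Taking kernels gives $W=W'$.

Finally, by Schur--Weyl duality, $V^{\otimes3}\cong\Sym^3V\oplus\bigwedge^3V\oplus U\oplus U$, and $U\neq0$ since $V$ has rank at least $2$. The graphs in $U\oplus U$ of multiplication by rational numbers are infinitely many submodules $W$ of the same rank. The corresponding modules $M_W$ contradict (G).
\end{proof}

The following examples adapt Artin's device of a subfield maximal with respect to avoiding a given element.

\begin{proposition}\label{examples}
For $S=SL_2$, $\Ga$ or $\Gm$ there is an algebraically closed ordinary differential field $K_S$, with constants $\mathbb C$, over which $S$ is a differential Galois group and such that:
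\begin{enumerate}
\item for $S=SL_2$ or $\Ga$, the tensor category of differential modules over $K_S$ is equivalent to that of representations of $S$;
\item for $S=\Gm$, every differential Galois group over $K_S$ is a torus.
\end{enumerate}
\end{proposition}
\begin{proof}
Work in a differential closure of $(\mathbb C(x),d/dx)$; its constants are $\mathbb C$. Let $L_0$ be the Picard-Vessiot extension given by the Airy equation, by $\log x$, or by $e^x$, respectively. It has group $S$. By Zorn's lemma choose a differential subfield $K\supseteq\mathbb C(x)$ maximal subject to $\operatorname{trdeg}(KL_0/K)=\dim S$. As $S$ is connected, this condition says that $KL_0/K$ has group $S$.

Let $L$ be any Picard-Vessiot extension of $K$ containing $L_0$, with group $\Gamma$. If a closed subgroup of $\Gamma$ maps onto $S$, then its fixed field satisfies the same condition and so equals $K$. Hence no proper closed subgroup maps onto $S$.

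For $S=SL_2$ the map $\Gamma\to S$ has a section, by Levi's theorem and simple connectedness. For $S=\Ga$ a section is obtained by lifting a nontrivial element to a unipotent element. In both cases $\Gamma=S$. For $S=\Gm$ a maximal torus maps onto $S$, so $\Gamma$ is a torus. Every differential module over $K$ is trivialized by some such $L$, which gives (1) and (2). Every finite extension of $K$ lies in some such $L$, and $\Gamma$ is always connected, so $K$ is algebraically closed.
\end{proof}

\begin{remark}\label{final}
We end the section with some comments on the hypotheses.
\begin{enumerate}
\item[(i)] Over $K_{SL_2}$ the number of gauge classes of rank $n$ is the number of partitions of $n$. All modules are semisimple, so $\d$ is surjective. This field is therefore differentially bounded. It is not differentially large, by Remark~\ref{large}, and it is not Picard-Vessiot closed, so it is covered by neither \cite{LP} nor \cite{Pillay17}.

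\item[(ii)] Over $K_{\Ga}$ the gauge classes are again counted by partitions, through Jordan forms. So (B) and (G) hold. But $1/x$ has no antiderivative, and the equations $\d y=c/x$, $c\in\mathbb C$, define pairwise nonisomorphic torsors for $(\C,+)$. Thus the condition suggested in \cite[Remark 4.2(ii)]{LP} does not imply finiteness.

\item[(iii)] The other two conditions of Theorem~\ref{ordinary}(2) cannot be dropped either. The field $K_{\Gm}$ fails only (G). For (B), start from $\mathbb Q$ and repeatedly adjoin fundamental matrices with algebraically independent entries until all modules are trivial. The resulting field is purely transcendental over $\mathbb Q$, hence unbounded. On the other hand, under (G) the fields $K$ and $C$ have the same absolute Galois group, by Lemma~\ref{rankone}(2). So (B) may be replaced by boundedness of $C$, and is automatic if $C$ is algebraically closed or real closed.

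\item[(iv)] For $m>1$, condition (L) does not follow even from triviality of all $\Delta$-modules. Let $F=\bar{\mathbb Q}\langle u\rangle$ with $u$ a $\Delta$-indeterminate. In a differential closure of $F$, let $K$ consist of the $a$ with $\operatorname{trdeg}(F\langle a\rangle/F)$ finite. Then $K$ is algebraically closed and all its $\Delta$-modules are trivial. The elements $\d_2^ju$ are linearly independent over $F^{\d_1}=\bar{\mathbb Q}$ modulo $\d_1F$. So if $\d_1y=u$, the $\d_2^jy$ are algebraically independent over $F$ by Ostrowski's theorem, and $y\notin K$. Compare the counterexample in \cite{CP}.
\end{enumerate}
\end{remark}

\section{Existence of PPV extensions}

Now let $K$ carry a further derivation $\partial$ commuting with $\Delta$, and let $k=K^\partial$, which is a $\Delta$-field. Consider an equation
\begin{equation}\label{eq}
\partial Z=AZ,\qquad A\in Mat_n(K),
\end{equation}
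with $Z$ ranging over $GL_n$. A \emph{PPV extension} for \eqref{eq} is a $(\partial,\Delta)$-field $L$ generated over $K$ by a solution and satisfying $L^\partial=k$.

\begin{theorem}\label{PPV}
Suppose that the $\Delta$-field $k$ is differentially bounded and existentially closed in $(K,\Delta)$. Then \eqref{eq} has a PPV extension $L$ such that $(k,\Delta)$ is existentially closed in $(L,\Delta)$.
\end{theorem}

For $m=1$ and $k$ bounded and differentially large this is \cite[Theorem 5.1]{LP}, which is modelled on \cite{KP}. Step (I) below follows the strategy of those papers. After that step they invoke largeness to obtain enough rational points. We use Proposition~\ref{tangent} instead.

We continue to work in the $\Delta$-field $\U$. For a $\Delta$-polynomial $f$ define $df_b$ by $f(b+\epsilon u)=f(b)+\epsilon\,df_b(u)$, where $\epsilon$ is a constant with $\epsilon^2=0$. The tangent space $T_bX$ of a Kolchin closed set $X$ is the common kernel of the $df_b$ for $f$ vanishing on $X$, and $\Lie G=T_1G$. We use the following standard facts (\cite[Chapter III]{Cassidy72}, \cite[Chapter VIII]{Kolchin}). If $G$ is defined over $k$, then $\Lie G=\Lie G^0$ is defined by a finite linear system over $k$. A surjective homomorphism $\pi:G\to Q$ over $k$ with kernel $N$ induces a surjection $d\pi:\Lie G\to\Lie Q$, given by linear differential operators over $k$, with kernel $\Lie N$.

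\begin{proposition}\label{tangent}
Let $k$ be any differentially bounded $\Delta$-field, $G$ a linear differential algebraic group over $k$, and $G_*$ the Kolchin closure of $G(k)$. Then every $k$-point $v$ of $\Lie G$ lies in $\Lie G_*$.
\end{proposition}
\begin{proof}
We apply Lemma~\ref{devissage}. Note that $G_*$ is a subgroup defined over $k$. Suppose that $\pi:G\to Q$ is surjective with kernel $N$, and that the result holds for $N$ and $Q$. By Theorem~\ref{main} and Lemma~\ref{twist}(2), $\pi(G(k))$ has finite index in $Q(k)$. So $\pi(G_*)$ has finite index in $Q_*$, and $d\pi(v)\in\Lie Q_*=d\pi(\Lie G_*)$. By (L) there is a $k$-point $w$ of $\Lie G_*$ with $d\pi(w)=d\pi(v)$. Then $v-w\in\Lie N_*\subseteq\Lie G_*$, as required.

For basic $G$ we find a matrix $\gamma(s)$ over $k(s)$ with $\gamma(0)=1$, $\gamma'(0)=v$, and $\gamma(q)\in G(k)$ for almost all $q\in\mathbb Q$. This suffices. Indeed, treat $s$ as a constant. If $f$ vanishes on $G(k)$, then the rational function $f(\gamma(s))$ is zero, and so is its derivative $df_1(v)$ at $0$.

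In case (a), $v=0$. In case (b), $\Lie G=G$, and we take $\gamma(s)=sv$ in additive notation. In case (c), let $E/k$ be a Galois extension of finite degree $e$ splitting $T$. In split coordinates $v=(v_i)_i$, where the $v_i$ are constants of $E$. Take the product of the $\Gal(E/k)$-conjugates of the curve $(1+sv_i/e)_i$.

In case (d) we use the notation from the proof of Theorem~\ref{main}, with $k$ as base field. It is enough to find such a curve over $E_j$ for the $j$-th component of $v$, for each $j\in J$, and to multiply the conjugates of these curves. So assume that $H\leq GL(\fh)$ is simple. The automorphisms of the $P$-Lie algebra $\fh(k)$ form an algebraic subgroup, over $F=k^P$, of the unit group of $\End_P(\fh(k))$. Let $B$ be its identity component. Being connected, $B$ acts by inner automorphisms, so $B(F)\subseteq G(k)$.

Linearizing the equations of $G$ shows that $v$ is a derivation of the bracket commuting with the $\nabla_D$. That is, $v$ is an $F$-point of the Lie algebra of $B$. Now $B$ is unirational over $F$ \cite[Theorem 18.2]{Borel}. So there are a rational map $\psi$ over $F$ from an affine space to $B$, and an $F$-point $p$ at which its differential is surjective. Take $\gamma(s)=\psi(p)^{-1}\psi(p+sw)$ for a suitable $F$-rational vector $w$.
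\end{proof}

\begin{lemma}\label{derivation}
Let $K_1\supseteq K$ be a $\Delta$-field satisfying {\rm (L)}. Then $\partial$ extends to a derivation of $K_1$ commuting with $\Delta$.
\end{lemma}
\begin{proof}
We first check Baer's criterion to see that $K_1$ is an injective module over the Noetherian ring $\D=K_1[\Delta]$. Let $J$ be a left ideal and $\varphi:J\to K_1$ a $\D$-linear map. The system $\Lambda y=\varphi(\Lambda)$, with $\Lambda$ running over finitely many generators of $J$, has a solution in the pushout $\mathcal E\supseteq K_1$ of $\varphi$ and $J\subseteq\D$. Let $e\in\mathcal E$ be the image of $1\in K_1$. Then $\Sym_{K_1}(\mathcal E)/(e-1)$ is a polynomial ring over $K_1$, and is a $\Delta$-domain containing a solution. By (L) there is a solution in $K_1$, so $\varphi$ extends to $\D$.

As in \cite{Johnson}, the K\"ahler differentials $\Omega_{K_1/\mathbb Q}$ form a $\D$-module under $\d_i(a\,db)=\d_i(a)\,db+a\,d(\d_ib)$. In characteristic $0$ it contains $K_1\otimes_K\Omega_{K/\mathbb Q}$ as a submodule. On that submodule $a\,db\mapsto a\,\partial b$ is $\D$-linear. Extend this map to $\lambda:\Omega_{K_1/\mathbb Q}\to K_1$, and put $\partial b=\lambda(db)$.
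\end{proof}

Let $S=K\{Z,1/\det Z\}$ be the $\Delta$-coordinate ring of $GL_n$, with $\partial$ extended so that it commutes with $\Delta$ and $\partial Z=AZ$. For a Kolchin closed set $X\subseteq GL_n$ over $K$, let $I(X)\subseteq S$ be its ideal.

\begin{fact}\label{PPVfact}
If $(k,\Delta)$ is existentially closed in $(K,\Delta)$, then \eqref{eq} has a PPV extension. Let $X_0$ be the $\Delta$-locus over $K$ of a solution generating it. Then $X_0$ is a left coset of a linear differential algebraic group $G$ over $k$, and $R_0=S/I(X_0)$ is $\partial$-simple with $\partial$-constants $k$.
\end{fact}

Existence is \cite[Theorem 2.5]{GGO}, and also \cite[Theorem 5.4]{LSN}. The rest is the usual torsor theorem for the PPV ring $R_0$, which is the union of the Picard-Vessiot rings of the prolongations of \eqref{eq}; see \cite{GGO} and \cite[\S1]{Maier}. We also recall two standard properties of a $\partial$-simple $K$-algebra with constants $k$. It is a domain whose fraction field has constants $k$. Its tensor product over $k$ with a field $k'$ of constants is $\partial$-simple with constants $k'$.

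\begin{proof}[Proof of Theorem~\ref{PPV}]
As $k$ is existentially closed in $K$, there is an elementary extension $K_1\subseteq\U$ of the $\Delta$-field $k$ that contains $K$. By Lemma~\ref{permanence} it is differentially bounded. Take $X_0$, $G$ and $R_0$ from Fact~\ref{PPVfact}.

\medskip
\noindent(I) (Choice of a torsor.) By Theorem~\ref{main} and \eqref{cosets}, the $k$-definable left cosets of $G$ are the $GL_n(k)$-translates of finitely many of them. By elimination of imaginaries and quantifiers in $\U$, this is a first-order statement about $k$. So the $K_1$-definable cosets are the $GL_n(K_1)$-translates of the same finitely many cosets. In particular $X_0=gyG$, with $g\in GL_n(K_1)$ and $yG$ defined over $k$. Put
\[
G'=yGy^{-1},\qquad X=X_0(yG)^{-1}=X_0y^{-1}=gG'.
\]
Then $G'$ is defined over $k$, while $X$ is defined over $K$ and has the $K_1$-point $g$.

\medskip
\noindent(II) (The PPV extension.) Choose $y$ in its coset so that $k'=k\langle y\rangle$ is algebraically independent from $K$ over $k$. Since $k$ is relatively algebraically closed in $K$, the fields $K$ and $k'$ are linearly disjoint over $k$. So $\partial$ extends to $K'=Kk'$, vanishing on $k'$. The ring $K'\otimes_KR_0$ is a localization of $k'\otimes_kR_0$, hence is $\partial$-simple with constants $k'$.

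The substitution $Z\mapsto Zy$ is an automorphism of $K'\otimes_KS$ commuting with $\partial$, and it carries $K'\otimes I(X_0)$ to $K'\otimes I(X)$. Hence $I(X)$ is a $\partial$-ideal. Moreover, putting $R=S/I(X)$, the ring $K'\otimes_KR$ is $\partial$-simple with constants $k'$. It follows that $R$ is $\partial$-simple, and that its constants lie in $R\cap K'=K$, so equal $k$. Thus the fraction field $L$ of $R$ is a PPV extension for \eqref{eq}.

\medskip
\noindent(III) (Density over $K$.) Let $I\supseteq I(X)$ be the ideal of elements of $S$ vanishing on $X(K_1)$. It is proper, by (I). We claim that it is a $\partial$-ideal.

Extend $\partial$ to $K_1$ by Lemma~\ref{derivation}, and let $b\in X(K_1)$. For $f\in S$ let $f^\partial$ be obtained by applying $\partial$ to the coefficients. Then
\[
(\partial f)(b)=f^\partial(b)+df_b(Ab),\qquad \partial(f(b))=f^\partial(b)+df_b(\partial b).
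\]
So, with $u=Ab-\partial b$,
\begin{equation}\label{key}
f(b)=0\quad\Longrightarrow\quad(\partial f)(b)=df_b(u).
\end{equation}
Applying \eqref{key} to the elements of the $\partial$-ideal $I(X)$ gives $u\in T_bX=b\Lie G'$. Thus $b^{-1}u$ is a $K_1$-point of $\Lie G'$. By Proposition~\ref{tangent} over $K_1$, the vector $u$ is tangent at $b$ to the Kolchin closure of $bG'(K_1)=X(K_1)$. Hence $df_b(u)=0$ for every $f\in I$, and \eqref{key} gives $(\partial f)(b)=0$. This proves the claim. As $R$ is $\partial$-simple, $I=I(X)$.

\medskip
\noindent(IV) (Conclusion.) By (III), each nonzero element of the domain $R$ is nonzero at some point of $X(K_1)$. By compactness there is a point of $X$, in an elementary extension $K_2$ of $(K_1,\Delta)$, at which no nonzero element of $R$ vanishes. This embeds $(L,\Delta)$ in $K_2$ over $K$. Since $K_2$ is an elementary extension of $k$, the $\Delta$-field $k$ is existentially closed in $L$.
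\end{proof}

\begin{thebibliography}{99}

\bibitem{Borel} A. Borel. \emph{Linear Algebraic Groups}. Second edition, Springer, 1991.

\bibitem{Cassidy72} P. J. Cassidy. Differential algebraic groups. \emph{Amer. J. Math.} 94 (1972), 891--954.

\bibitem{Cassidy89} P. J. Cassidy. The classification of the semisimple differential algebraic groups and the linear semisimple differential algebraic Lie algebras. \emph{J. Algebra} 121 (1989), 169--238.

\bibitem{CP} Z. Chatzidakis and A. Pillay. Generalized Picard-Vessiot extensions and differential Galois cohomology. \emph{Ann. Fac. Sci. Toulouse Math.} 28 (2019), 813--830.

\bibitem{GGO} H. Gillet, S. Gorchinskiy and A. Ovchinnikov. Parameterized Picard-Vessiot extensions and Atiyah extensions. \emph{Adv. Math.} 238 (2013), 322--411.

\bibitem{Johnson} J. Johnson. K\"ahler differentials and differential algebra. \emph{Ann. of Math.} 89 (1969), 92--98.

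\bibitem{KP} M. Kamensky and A. Pillay. Interpretations and differential Galois extensions. \emph{Int. Math. Res. Not.} (2016), 7390--7413.

\bibitem{Katz} N. M. Katz. A conjecture in the arithmetic theory of differential equations. \emph{Bull. Soc. Math. France} 110 (1982), 203--239.

\bibitem{Kolchin} E. R. Kolchin. \emph{Differential Algebraic Groups}. Academic Press, 1985.

\bibitem{LMP} O. Le\'on S\'anchez, D. Meretzky and A. Pillay. More on Galois cohomology, definability, and differential algebraic groups. \emph{J. Symbolic Logic} (2024). arXiv:2105.13053.

\bibitem{LSN} O. Le\'on S\'anchez and J. Nagloo. On parameterized differential Galois extensions. \emph{J. Pure Appl. Algebra} 220 (2016), 2549--2563.

\bibitem{LP} O. Le\'on S\'anchez and A. Pillay. Differential Galois cohomology and parameterized Picard-Vessiot extensions. arXiv:1911.06165.

\bibitem{LST} O. Le\'on S\'anchez and M. Tressl. Differentially large fields. \emph{Algebra Number Theory} 18 (2024), 249--280.

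\bibitem{Maier} A. Maier. Parameterized differential equations over $k((t))(x)$. arXiv:1310.8141.

\bibitem{McGrail} T. McGrail. The model theory of differential fields with finitely many commuting derivations. \emph{J. Symbolic Logic} 65 (2000), 885--913.

\bibitem{Mer} D. Meretzky. On definable Galois theory and definable Galois cohomology in the totally transcendental setting. arXiv:2609.17828.

\bibitem{MP} D. Meretzky and A. Pillay. Picard-Vessiot extensions, linear differential algebraic groups and their torsors. arXiv:2307.14948.

\bibitem{MO} A. Minchenko and A. Ovchinnikov. Triviality of differential Galois cohomologies of linear differential algebraic groups. arXiv:1707.08620.

\bibitem{Molino} P. Molino. \emph{Riemannian Foliations}. Birkh\"auser, 1988.

\bibitem{NR} A. Nijenhuis and R. W. Richardson. Deformations of Lie algebra structures. \emph{J. Math. Mech.} 17 (1967), 89--105.

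\bibitem{Pillay17} A. Pillay. The Picard-Vessiot theory, constrained cohomology, and linear differential algebraic groups. \emph{J. Math. Pures Appl.} 108 (2017), 809--817.

\bibitem{vdPS} M. van der Put and M. F. Singer. \emph{Galois Theory of Linear Differential Equations}. Springer, 2003.

\bibitem{Serre} J.-P. Serre. \emph{Galois Cohomology}. Springer, 1997.

\end{thebibliography}

\end{document}
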